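# The (a)synchronous must-preorder of arbitrary transition systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardi, Férée and Lopez characterised the must-preorder uniformly for synchronous and asynchronous communication. Their theorem concerns finite-image forwarders, and it requires a finitary label abstraction. We give a characterisation that assumes nothing about programs and needs no abstraction. It holds for every labelled transition system and for the whole class of asynchronous tests, including those with infinitely many pending messages. It implies their completeness theorem without the finitary hypothesis, and it applies to guarded inputs, queues, stacks and shared memory. We then prove that the asynchronous must-preorder is undecidable, already for finite automata that read one channel and write another. Our proofs are classical and have not been mechanised.

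## 1 Introduction

A contextual preorder says when one program can safely take the place of another. In the must-preorder of De Nicola and Hennessy [7], $q$ can replace $p$ if every test that $p$ is guaranteed to pass is also guaranteed to be passed by $q$. To use this relation one needs a characterisation that does not quantify over tests.

Separate characterisations were found for synchronous calculi [7], for value-passing [9] and for asynchronous calculi [2, 5]. Bernardi, Férée and Lopez [1] recently unified them. They compare the stable states of two programs by inclusion of their possible interactions, after applying a map on labels called a *label abstraction*. Their theorem assumes that programs are finite-image and satisfy the axioms of forwarders, and that a suitable abstraction is given. Completeness also assumes that the abstraction is finitary and that certain tests exist.

These hypotheses exclude unbounded nondeterminism. They also exclude some very small programs.

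**Example 1.** Take synchronous value-passing CCS over the natural numbers, and allow guarded inputs $a?(x\ge n).t$. Let
$$r=\tau.a!1+\tau.a!2,\qquad p_i=\tau.a!i+\tau.(a!1+a!2)\quad(i=1,2).$$
A test that can read 1 can also read 2, so a test stuck against $a!2$ is stuck against $a!1$. Hence $r$ refines $p_1$. It does not refine $p_2$, as the test $a?(x\ge2).\mathbf 1$ shows.

An abstraction that identifies the two values makes $r$ refine $p_2$, and is unsound. One that separates them does not let $r$ refine $p_1$, and is incomplete. So no label abstraction characterises this preorder. ∎

We therefore ask whether one characterisation can serve all programs, with no side conditions.

**Main contribution.** Theorem 7 gives such a characterisation. We assign a set $[\![p]\!]$ of observations to each state $p$ of an arbitrary transition system. For every choice of non-blocking actions, we prove that
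$$q\text{ passes every asynchronous test that }p\text{ passes}\iff[\![q]\!]\subseteq[\![p]\!].$$
If a calculus restricts the sets of actions that a test can wait for, it suffices to restrict the observations to those sets.

**Technical challenges.** The axioms for asynchrony allow a test to hold infinitely many messages, as a replicated output does. Such a test cannot be normalised by draining its mailbox, and the usual forwarders are unsound against it (Example 9). Moreover, when programs satisfy no axioms, every reordering of messages has to be justified on the side of the test. We solve both problems with a representation lemma, which splits every test into a control graph and a possibly infinite mailbox.

### 1.1 Further contributions and paper outline

Section 2 fixes the model. Section 3 states the main theorem and shows why infinite observations are needed. Section 4 gives three applications:

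- the completeness theorem of [1] holds without its finitary hypothesis;
- the characterisation extends to other communication media, a problem raised in [1];
- the asynchronous must-preorder of finite automata is not recursively enumerable. Thus the synchronous decision procedures have no asynchronous counterpart, which answers another question of [1].

Sections 5 and 6 prove soundness and completeness, and Section 7 discusses related work. The combinatorial part of the undecidability proof is in Appendix A.

## 2 Preliminaries

Fix a set $\mathsf{Act}$ of visible actions with an involution $\mu\mapsto\bar\mu$, and an internal action $\tau$. The set $\mathsf{Act}$ is partitioned into *non-blocking* actions $\eta\in\mathsf N$ and *blocking* actions $\beta\in\mathsf B$. As in all the calculi of [1], each $\bar\eta$ is blocking. Communication is synchronous when $\mathsf N=\emptyset$.

For a state $p$ of a labelled transition system (LTS), $R(p)$ is the set of visible actions that $p$ can perform. The state is *stable* if it has no $\tau$-transition. An LTS is *finite-image* if each state has finitely many successors for each label.

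The class $\mathsf L^{\mathsf N}$ of [1], based on Selinger's axioms [17], consists of the LTSs that satisfy the following for all $\eta\in\mathsf N$.

- **Delay.** If $t\xrightarrow{\eta}\xrightarrow{\alpha}t'$, then $t\xrightarrow{\alpha}\xrightarrow{\eta}t'$.
- **Confluence.** If $t\xrightarrow{\eta}t_1$ and $t\xrightarrow{\mu}t_2$ with $\mu\ne\eta$ visible, then $t_1\xrightarrow{\mu}t_3$ and $t_2\xrightarrow{\eta}t_3$ for some $t_3$.
- **Tau.** If $t\xrightarrow{\eta}t_1$ and $t\xrightarrow{\tau}t_2$, then either $t_1\xrightarrow{\tau}t_3$ and $t_2\xrightarrow{\eta}t_3$ for some $t_3$, or $t_1\xrightarrow{\bar\eta}t_2$.
- **Determinacy** and **backward determinacy.** A state has at most one $\eta$-successor and at most one $\eta$-predecessor.
- **Feedback.** If $t\xrightarrow{\eta}\xrightarrow{\bar\eta}t'$, then $t\xrightarrow{\tau}t'$.

In a calculus, states are taken modulo structural congruence. An LTS has *finite chains* if, from each state, the sequences of non-blocking transitions have bounded length.

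The class $\mathsf{FW}^{\mathsf N}$ of *forwarders* is obtained by two changes. The conclusion of Feedback becomes "$t\xrightarrow{\tau}t'$ or $t=t'$", and one adds **Boomerang**: $t\xrightarrow{\bar\eta}\xrightarrow{\eta}t$ for all $t$ and $\eta$.

*Tests* are the states of an LTS $\mathcal T\in\mathsf L^{\mathsf N}$ equipped with a predicate *good*. The two ends of a non-blocking transition are either both good or both not good. *Programs* are states of any LTS. The system $p\lceil t$ takes a step when one component performs $\tau$, or when the two perform dual actions.

**Definition 2.** The program $p$ *fails* $t$ if $p\lceil t$ has a maximal computation in which the test is never good. Otherwise $p$ *passes* $t$. We write $p\sqsubseteq^{\mathcal T}q$ if $q$ passes every test of $\mathcal T$ that $p$ passes.

Bisimilarity of tests always means strong bisimilarity that respects *good*. Bisimilar tests are failed by the same programs.

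## 3 The alternative preorder

A *burst* is a map $K:\mathsf N\to\mathbb N\cup\{\omega\}$, read as a multiset of messages, with $\omega\pm n=\omega$. It is *finite* if it contains finitely many messages in total.

A *configuration* $p\triangleright M$ is a program together with a burst $M$, called its buffer. We label its moves from the point of view of the test:
$$\begin{array}{ll}
p\triangleright M\xrightarrow{\tau}p'\triangleright M&\text{if }p\xrightarrow{\tau}p',\\
p\triangleright M\xrightarrow{\tau}p'\triangleright M-\eta&\text{if }p\xrightarrow{\bar\eta}p'\text{ and }\eta\in M,\\
p\triangleright M\xrightarrow{\beta}p'\triangleright M&\text{if }p\xrightarrow{\bar\beta}p',\\
p\triangleright M\xrightarrow{\beta}p\triangleright M-\bar\beta&\text{if }\bar\beta\in M.
\end{array}$$
This is the forwarder construction of [1, 2, 10], with infinite buffers allowed. An *offer* is a set $O\subseteq\mathsf B$. A configuration *refuses* $O$ if it has no $\tau$-move and no $\beta$-move with $\beta\in O$.

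A *trace* is a sequence $K_0\beta_1K_1\beta_2K_2\cdots$ that is infinite or ends with a burst. Its *prefixes* are its initial segments that end with a burst. A *run* of $p$ along the trace starts in $p\triangleright K_0$ and makes a $\beta_i$-move for each $i$ in turn. The burst $K_i$ is added to the buffer immediately after that move. Finitely many $\tau$-moves may follow each burst.

We say that $p$ *diverges on* a trace if a run along one of its prefixes can be continued by infinitely many $\tau$-moves.

**Definition 3.** An *observation* is a pair $(s,\Uparrow)$ or $(s,O)$, where $s$ is a finite trace and $O$ an offer, or it is an infinite trace $u$. A program $p$ *exhibits*

- $(s,\Uparrow)$ if it diverges on $s$;
- $(s,O)$ if it diverges on $s$, or some run along $s$ ends in a configuration that refuses $O$;
- $u$ if it diverges on $u$, or has a run along $u$.

The set of observations that $p$ exhibits is $[\![p]\!]$.

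Note that $p$ exhibits $(s,\emptyset)$ exactly when it diverges on $s$ or has a run along $s$.

From now on $\mathcal O$ is a family of offers containing $\emptyset$. An *$\mathcal O$-observation* is an observation whose offer, if it has one, lies in $\mathcal O$.

**Definition 4.** We write $p\le_{\mathcal O}q$ if $p$ exhibits every $\mathcal O$-observation that $q$ exhibits. We say that $\mathcal T$ *has offers in* $\mathcal O$ if $R(t)\cap\mathsf B\in\mathcal O$ for every stable test $t$ that is not good.

Every $\mathcal T$ has a least such family, so this parameter can be read off the tests. We next describe the tests needed for completeness.

**Definition 5.** A *control* is a graph with a predicate *good* on its nodes and with edges $x\xrightarrow{\alpha,K}y$, where $\alpha\in\mathsf B\cup\{\tau\}$ and $K$ is a burst. It generates an LTS whose states $\langle x,M\rangle$ consist of a node and a burst, and are good when $x$ is. The transitions are
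$$\begin{array}{lll}
\text{(G1)}&\langle x,M\rangle\xrightarrow{\eta}\langle x,M-\eta\rangle&\text{if }\eta\in M,\\
\text{(G2)}&\langle x,M\rangle\xrightarrow{\alpha}\langle y,M+K\rangle&\text{if }x\xrightarrow{\alpha,K}y,\\
\text{(G3)}&\langle x,M\rangle\xrightarrow{\tau}\langle y,M-\eta+K\rangle&\text{if }x\xrightarrow{\bar\eta,K}y\text{ and }\eta\in M.
\end{array}$$

**Definition 6.** Let $w$ be an observation with trace $K_0\beta_1K_1\cdots$. A *probe* for $w$ is a test bisimilar to $\langle x_0,K_0\rangle$, for some control with non-good nodes $x_0,x_1,\dots$, one for each burst, such that:

1. $x_{i-1}\xrightarrow{\beta_i,K_i}x_i$, and all other edges leaving these nodes lead to good nodes;
2. every $x_i$ has a $\tau$-edge, with one exception: if $w=(s,O)$, the actions on the edges leaving the last node are exactly those of $O$.

In process notation, a typical probe is $K_0\parallel(\beta_1.(K_1\parallel\cdots)+\tau.\mathbf 1)$, where $\mathbf 1$ denotes success.

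**Theorem 7.** *Let $p,q$ be states of an arbitrary LTS, and let $\mathcal T\in\mathsf L^{\mathsf N}$.*

1. *If $\mathcal T$ has offers in $\mathcal O$, then $p\le_{\mathcal O}q$ implies $p\sqsubseteq^{\mathcal T}q$.*
2. *If $\mathcal T$ contains a probe for every $\mathcal O$-observation, then $p\sqsubseteq^{\mathcal T}q$ implies $p\le_{\mathcal O}q$.*
3. *The must-preorder induced by all the LTSs of $\mathsf L^{\mathsf N}$ with offers in $\mathcal O$ equals $\le_{\mathcal O}$. In particular, the one induced by the whole of $\mathsf L^{\mathsf N}$ relates $p$ to $q$ if and only if $[\![q]\!]\subseteq[\![p]\!]$.*

*All three statements remain true if tests are restricted to LTSs with finite chains, and observations to those with finite bursts.*

The next example shows that infinite traces are needed, and that the hypothesis of part (2) cannot be dropped.

**Example 8.** Let $\mathsf N=\emptyset$ and $q=a.q+b.q$, and let $q_n$ be $q$ cut off at depth $n$. Let $\mathcal T$ have fewer than $2^{\aleph_0}$ states.

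Whenever $q$ fails $t\in\mathcal T$ by a computation with infinitely many synchronisations, choose one such computation. Let $r_t$ be the process that performs just the actions of $q$ in it. Put $p=\sum_n\tau.q_n+\sum_t\tau.r_t$.

Any other failing computation of $q$ is matched by $q_n$ for large $n$. Hence $p\sqsubseteq^{\mathcal T}q$, and $p$ exhibits all the finite observations of $q$. But $p$ never diverges and has fewer than $2^{\aleph_0}$ infinite traces, so $p\not\le_{\mathcal O}q$. ∎

Infinite bursts are needed too.

**Example 9.** Let $\mathsf N=\{a!\}$, $q=a?.q$ and $p=\sum_n\tau.(a?)^n.\mathbf 0$. With finite bursts neither program diverges. The program $p$ matches a finite run of $q$ by choosing $n$ large, and an infinite run by leaving all messages in the buffer. So $p$ exhibits every observation of $q$ that has finite bursts.

However, $q$ diverges on the burst $K$ consisting of $\omega$ copies of $a!$, and $p$ does not. The test $K\parallel\tau.\mathbf 1$ is passed by $p$ and failed by $q$. ∎

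For finite-image programs and finite bursts, only finite traces matter.

**Proposition 10.** *Let $p$ belong to a finite-image LTS, and consider only finite bursts. If $p$ exhibits every $\mathcal O$-observation of $q$ with a finite trace, then $p\le_{\mathcal O}q$.*

*Proof.* Suppose that $q$ exhibits an infinite trace $u$ on which $p$ does not diverge. For each prefix $s$ of $u$, the program $q$ exhibits $(s,\emptyset)$, so $p$ has a run along $s$. The runs of $p$ along prefixes of $u$ thus form an infinite tree. It is finitely branching because buffers are finite. By König's lemma it has an infinite branch. Since $p$ does not diverge on $u$, this branch is a run along $u$. ∎

## 4 Applications

### 4.1 Forwarders and label abstractions

We recall the setting of [1]. Let $\mathrm{coR}(p)=\{\beta\in\mathsf B\mid p\xrightarrow{\bar\beta}\}$. A *label abstraction* consists of maps $\phi:\mathsf B\to Y$ and $\delta:Y\to X$. Put $\gamma=\delta\circ\phi$. It *abstracts* $(\mathcal L,\mathcal T)$ if, for all tests $t$ and programs $p$:

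- **(A1)** $\phi(\beta)=\phi(\beta')$ and $\beta\in R(t)$ imply $\beta'\in R(t)$;
- **(A2)** $\gamma(\beta)=\gamma(\beta')$ and $\phi(\beta)\in\phi(\mathrm{coR}(p))$ imply $\phi(\beta')\in\phi(\mathrm{coR}(p))$.

It is *finitary* if every set $\gamma(\mathrm{coR}(p))$ is finite.

For $s\in\mathsf{Act}^*$, let $\mathit{WS}(p,s)$ be the set of stable states that $p$ reaches by weakly performing $s$. Say that $p$ *converges along* $s$ if no prefix of $s$ leads it to an infinite $\tau$-sequence. Then $p\le_{\rm alt}q$ means the following. Whenever $p$ converges along $s$, so does $q$, and for each $q'\in\mathit{WS}(q,s)$ there is $p'\in\mathit{WS}(p,s)$ with $\gamma(\mathrm{coR}(p'))\subseteq\gamma(\mathrm{coR}(q'))$.

The axioms AxCmpl ask for tests $tc(s)$ and $ta(s,E)$, for $s\in\mathsf{Act}^*$ and finite $E\subseteq X$. Writing $f$ for $tc$ or $ta(-,E)$, they require:

- no $f(s)$ is good, and $f(\mu s)\xrightarrow{\mu}f(s)$;
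- $f(\beta s)$ has a $\tau$-transition, and all its transitions except $f(\beta s)\xrightarrow{\beta}f(s)$ lead to good states;
- $tc(\varepsilon)$ has a $\tau$-transition and no visible one;
- $ta(\varepsilon,E)$ has only blocking transitions, and $\gamma(R(ta(\varepsilon,E)))=E$;
- all transitions of $f(\varepsilon)$ lead to good states.

The following is proved in [1], constructively, for finitary abstractions.

**Corollary 11.** *Let $\mathcal L\in\mathsf{FW}^{\mathsf N}$ be finite-image and let $\mathcal T\in\mathsf L^{\mathsf N}$. Take any label abstraction that abstracts $(\mathcal L,\mathcal T)$ and for which AxCmpl holds. Then $p\sqsubseteq^{\mathcal T}q$ implies $p\le_{\rm alt}q$.*

*Proof.* Let $p$ converge along $s$. By Lemma 20 below, so does $q$. The set $\mathit{WS}(p,s)$ is finite by König's lemma.

Suppose that some $q'\in\mathit{WS}(q,s)$ is not matched. For each $p'\in\mathit{WS}(p,s)$ choose $e_{p'}\in\gamma(\mathrm{coR}(p'))\setminus\gamma(\mathrm{coR}(q'))$. Let $E$ be the finite set of these elements, and let $O=R(ta(\varepsilon,E))$. Since $\gamma(O)=E$, the offer $O$ is disjoint from $\mathrm{coR}(q')$.

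Given $p'$, take $\beta\in O$ with $\gamma(\beta)=e_{p'}$. By (A2), some $\beta'\in\mathrm{coR}(p')$ has $\phi(\beta')=\phi(\beta)$. By (A1), $\beta'\in O$. So $O$ meets every $\mathrm{coR}(p')$. By Lemma 20, $p$ passes $ta(\bar s,E)$ and $q$ fails it, a contradiction. ∎

### 4.2 Other calculi and media

Theorem 7 and Proposition 10 characterise the must-preorder of any finite-image calculus with finite chains that can express the probes with finite traces and finite bursts. This covers the four calculi of [1]. It also covers Example 1, where the offers are finite unions of single outputs and sets $\{a?v\mid v\ge n\}$.

Since programs are arbitrary, a medium can be made part of the program. Let $m$ be a state of any LTS, with which both the program and the test synchronise. Let $p\bowtie m$ have the visible transitions of $m$. Its $\tau$-transitions are the internal moves of $p$, those of $m$, and their synchronisations. The three-party system is then $(p\bowtie m)\lceil t$, and Theorem 7 applies with $\mathsf N=\emptyset$.

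For a shared queue or stack, take as tests the possibly infinite terms
$$t::=\mathbf 0\mid\mathbf 1\mid\tau.t\mid \mathit{put}\,v.t\mid \mathit{get}(x).t\mid \mathit{get}(x).t+\tau.t,$$
where continuations may depend arbitrarily on $x$. Let $G$ be the set of all *get* actions. A stable system refuses $G$ exactly when the container is empty. For shared memory, replace *put* and *get* by writes and reads of a location.

**Corollary 12.** *For a shared queue or stack, the must-preorder is the reverse inclusion of the observations $(s,\Uparrow)$, $(s,\emptyset)$, $(s,G)$ and $u$ of $p\bowtie m$. For shared memory the same holds without $(s,G)$.*

*Proof.* The only other offers are the sets $\{\mathit{put}\,v\}$. They are never refused, so $(s,\{\mathit{put}\,v\})$ is exhibited exactly when $(s,\Uparrow)$ is. Theorem 7(1) gives soundness.

The language contains the required probes, except that a node about to *put* has no $\tau$-edge. In Lemma 17 this only adds observations $(s',\{\mathit{put}\,v\})$ with $s'$ a prefix of the trace. So Lemma 19 still holds, and completeness follows. In a memory, the offer to read a location is never refused either. ∎

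### 4.3 Undecidability

For finite synchronous systems, must-equivalence is in PSPACE [12]. One asynchronous channel changes this. Write $b!^k$ for $k$ parallel copies of $b!$.

**Theorem 13.** *In asynchronous CCS, the must-preorder is not recursively enumerable on programs defined by finitely many equations*
$$X=\sum_i a?.(b!^{k_i}\parallel X_i),$$
*where each $X_i$ is a variable or $\mathbf 0$. The same holds if only $a$ is asynchronous and $b!^k\parallel X$ is read as $k$ synchronous prefixes before $X$. In that case the programs are finite LTSs.*

In particular, these programs admit no sound and complete effective proof system.

Say that a word $k_1\cdots k_n$ of integers *dominates* a word $k_1'\cdots k_n'$ of the same length if
$$k_1+\dots+k_j\ge k_1'+\dots+k_j'\quad\text{for all }j\le n,$$
with equality for $j=n$. The following lemma is proved in Appendix A.

**Lemma 14.** *Consider pairs of regular languages $L,L'$ over a finite alphabet $\Sigma$ of positive even integers. The set of pairs such that every word of $L'$ is dominated by a word of $L$ is not recursively enumerable.*

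Given a complete deterministic automaton for $L$, define for each state $x$
$$X_x=\sum_{k\in\Sigma}a?.(b!^k\parallel X_{x\cdot k})\;+\;a?.b!\,.$$
The last summand, called the *exit*, is present only if $x$ is accepting. Let $p_L$ be the variable of the initial state. Theorem 13 follows from Lemma 14 and the next lemma.

**Lemma 15.** *In both versions of Theorem 13, $p_L\sqsubseteq p_{L'}$ if and only if every word of $L'$ is dominated by a word of $L$.*

*Proof.* (If.) By Theorem 7(1) it suffices to show $[\![p_{L'}]\!]\subseteq[\![p_L]\!]$. Take a run of $p_{L'}$, possibly continued by a divergence. If it never exits, $p_L$ copies it letter by letter, since its automaton is complete. Corresponding configurations refuse the same offers.

Otherwise the run chooses the letters of a word $k_1'\cdots k_n'\in L'$ and then exits. Let $p_L$ choose a dominating word $k_1\cdots k_n\in L$ and then exit.

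- If $b$ is asynchronous, $p_L$ performs its inputs at the same moments as $p_{L'}$. The buffers agree, and $p_L$ always has at least as many pending outputs.
- If $b$ is synchronous, $p_L$ performs its $j$-th input as soon as $p_{L'}$ has done so and its own earlier outputs have been taken. Its buffer then always contains that of $p_{L'}$. When the $m$-th output is taken before the exit, $p_{L'}$ has made $j$ inputs with $m\le k_1'+\dots+k_j'\le k_1+\dots+k_j$. So $p_L$ has reached its $m$-th output too.

The totals are equal, so in both cases $p_L$ can exit when $p_{L'}$ does. The two configurations then coincide.

(Only if.) Let $k_1'\cdots k_n'\in L'$. Omitting empty bursts, put
$$s=a!\,(b?)^{k_1'}\;a!\,(b?)^{k_2'}\cdots a!\,(b?)^{k_n'}\;a!\;b?\,.$$
The program $p_{L'}$ exhibits $(s,\{a?,b?\})$, and the calculus contains a probe for this observation. By Lemma 19, $p_L$ exhibits it too. It cannot diverge, since each $\tau$-move consumes a message. So it has a run along $s$ that ends with no message left and no output pending.

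In this run $p_L$ makes exactly $n+1$ inputs and $k_1'+\dots+k_n'+1$ outputs. The latter number is odd, so the last input is an exit. The first $n$ inputs therefore choose a word $k_1\cdots k_n\in L$ with the same total.

Finally, $k_1'+\dots+k_j'$ outputs have been taken when only $j$ messages have been sent. Hence $k_1+\dots+k_j\ge k_1'+\dots+k_j'$. ∎

## 5 Soundness

We first separate a test from its mailbox. Selinger [17] describes his agents as processes composed with a buffer. We need a version of this idea that is valid for infinite mailboxes and up to strong bisimilarity.

**Lemma 16 (Representation).** *Every test of $\mathcal T\in\mathsf L^{\mathsf N}$ is bisimilar to a state generated by a control. If $\mathcal T$ has finite chains, all the bursts involved are finite.*

*Proof.* Let $\mathrm{mb}(t)(\eta)$ be the supremum of the numbers of consecutive $\eta$-transitions from $t$. If $t\xrightarrow{\eta}t'$, then $\mathrm{mb}(t')=\mathrm{mb}(t)-\eta$. This follows from Determinacy for the entry $\eta$, and from Confluence and Delay for the other entries.

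Thus $t$ can emit any finite $\sigma\le\mathrm{mb}(t)$, in any order. By Delay and Determinacy it always reaches the same state, which we write $t/\sigma$. Delay and backward determinacy give:

> (†) If $t/\sigma\xrightarrow{\alpha}x$, then $t\xrightarrow{\alpha}t'$ for some $t'$ with $t'/\sigma=x$. Moreover, $t'/\sigma$ determines $t'$.

Let $\alpha\in\mathsf B\cup\{\tau\}$. Call a transition $t\xrightarrow{\alpha}t'$ *persistent* if, for every finite $\rho\le\mathrm{mb}(t)$, the state $t'/\rho$ is defined and $t/\rho\xrightarrow{\alpha}t'/\rho$. In that case $\mathrm{mb}(t)\le\mathrm{mb}(t')$.

*Claim.* If $t/\sigma\xrightarrow{\alpha}x$ with $\alpha\in\mathsf B\cup\{\tau\}$, then one of the following holds:

- (a) $x=t'/\sigma$ for a persistent transition $t\xrightarrow{\alpha}t'$;
- (b) $\alpha=\tau$, and $x=t''/(\sigma+\eta)$ for some $\eta\in\mathrm{mb}(t/\sigma)$ and a persistent transition $t\xrightarrow{\bar\eta}t''$.

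Take $t'$ from (†). Let $S$ be the set of finite $\rho\le\mathrm{mb}(t)$ with $t/\rho\xrightarrow{\alpha}t'/\rho$. It contains $\sigma$, and it is downward closed by (†). If it contains every finite $\rho$ with $\sigma\le\rho\le\mathrm{mb}(t)$, then it contains every finite $\rho\le\mathrm{mb}(t)$, and (a) holds.

Otherwise there are $\rho\in S$ and $\eta$ such that $\sigma\le\rho$, $\rho+\eta\le\mathrm{mb}(t)$ and $\rho+\eta\notin S$. Confluence rules this out when $\alpha$ is blocking, so (a) always holds for blocking actions. For $\alpha=\tau$, the axiom Tau gives
$$t/(\rho+\eta)\xrightarrow{\bar\eta}t'/\rho=x/(\rho-\sigma).$$
By (†), $t/(\sigma+\eta)\xrightarrow{\bar\eta}x$. Applying (a) to this blocking transition gives (b), and proves the claim.

Now take the control whose nodes are the tests. It has an edge $t\xrightarrow{\alpha,K}t'$ for each persistent transition, where $K=\mathrm{mb}(t')-\mathrm{mb}(t)$ and $\omega-\omega=0$. Relate $t/\sigma$ to $\langle t,\mathrm{mb}(t)-\sigma\rangle$. Related states agree on *good*.

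The non-blocking transitions of $t/\sigma$ correspond to (G1). By the claim, its other transitions are matched by (G2) or (G3). Conversely, (G2) is matched by persistence, and (G3) by persistence and Feedback. So the relation is a bisimulation. Finite chains make every $\mathrm{mb}(t)$ finite. ∎

Fix a control and a state $\langle x,K\rangle$. A *path* starts at $x$ and visits only non-good nodes. Its trace is built as follows. Start with $K$. An edge $(\beta,K')$ appends $\beta K'$, and an edge $(\tau,K')$ adds $K'$ to the last burst.

Let $\mathrm{Obs}(x,K)$ consist of:

- $(s,\Uparrow)$, for each finite path with trace $s$;
- $(s,O)$, if such a path ends at a node that has no $\tau$-edge and whose edges carry exactly the actions of $O$;
- $(s,\emptyset)$, if such a path can be prolonged by infinitely many $\tau$-edges;
- the trace of each path with infinitely many blocking edges.

**Lemma 17.** *A program $p$ fails $\langle x,K\rangle$ if and only if it exhibits some $w\in\mathrm{Obs}(x,K)$. If it fails, $w$ can be chosen so that its offer, if any, is $\emptyset$ or is $R(t)\cap\mathsf B$ for a stable non-good state $t$ reachable from $\langle x,K\rangle$.*

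*Proof.* By (G1)–(G3), the steps of $p'\lceil\langle y,M\rangle$ are exactly of three kinds:

1. a $\tau$-move of $p'\triangleright M$, with $y$ unchanged;
2. a $\beta$-move of $p'\triangleright M$ together with an edge $y\xrightarrow{\beta,K'}y'$, after which $K'$ is added to the buffer;
3. an edge $y\xrightarrow{\tau,K'}y'$, which adds $K'$ to the buffer.

So the system is stuck exactly when $y$ has no $\tau$-edge and $p'\triangleright M$ refuses the set of actions on the edges leaving $y$.

Suppose that $p$ exhibits $w\in\mathrm{Obs}(x,K)$. Combine the witnessing run with the path of $w$, taking the $\tau$-edges of the path as early as possible. If $p$ diverges on a prefix, we obtain an infinite computation along an initial part of the path. Otherwise we obtain a stuck system, a system in which the test follows infinitely many $\tau$-edges, or an infinite computation along the whole path. In every case the test is never good.

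Conversely, a failing computation determines a path. A step of kind 3 can be moved before a preceding step of kind 1, because additional messages disable no move. Hence each initial part of the computation gives a run of $p$ along the trace of the corresponding part of the path. There are four cases.

- *The computation is finite.* It ends in a stuck system, so $p$ exhibits $(s,O)$, where $O$ is the set of blocking actions of the final test. That test is stable and not good.
- *The computation is infinite and the path is finite.* Then $p$ exhibits $(s,\Uparrow)$.
- *The path is infinite, with finitely many blocking edges.* Let $s$ be its trace up to the last blocking edge, or $s=K$ if there is none. Then $p$ has a run along $s$, so it exhibits $(s,\emptyset)$.
- *The path has infinitely many blocking edges.* Then $p$ has a run along its trace. ∎

*Proof of Theorem 7(1).* Let $p\le_{\mathcal O}q$, and suppose that $q$ fails $t\in\mathcal T$. By Lemma 16, $t$ is bisimilar to some $\langle x,K\rangle$. By Lemma 17, $q$ exhibits some $w\in\mathrm{Obs}(x,K)$, which we can take to be an $\mathcal O$-observation. Its bursts are finite if $\mathcal T$ has finite chains. Hence $p$ exhibits $w$, and by Lemma 17 it fails $t$. ∎

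## 6 Completeness

**Lemma 18.** *The LTS generated by a control belongs to $\mathsf L^{\mathsf N}$.*

*Proof.* Both determinacy axioms hold because $M\mapsto M-\eta$ is an injective function on the bursts that contain $\eta$. Feedback is (G3).

Every transition removes at most one message and adds a burst, and $(M-\eta)+K=(M+K)-\eta$ when $\eta\in M$. So an $\eta$-transition commutes with any other transition, unless both need the last copy of $\eta$. This gives Delay and Confluence. It also gives Tau, since the exceptional case is an instance of (G3) on $\eta$, which satisfies the second alternative. ∎

**Lemma 19.** *A program fails a probe for $w$ if and only if it exhibits $w$.*

*Proof.* The paths of the probe's control are the initial parts of $x_0,x_1,\dots$. So $\mathrm{Obs}(x_0,K_0)$ consists of $w$ and the pairs $(s',\Uparrow)$, with $s'$ a prefix of the trace of $w$. A program that exhibits one of these pairs also exhibits $w$. Now apply Lemma 17. ∎

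*Proof of Theorem 7(2) and (3).* Let $p\sqsubseteq^{\mathcal T}q$, and let $q$ exhibit an $\mathcal O$-observation $w$. Then $q$ fails a probe for $w$, so $p$ fails it too, and $p$ exhibits $w$. This proves (2).

For (3), take for each $\mathcal O$-observation the control of Definition 6, with one good node and with empty bursts on the edges that lead to it. By Lemma 18 it generates an LTS in $\mathsf L^{\mathsf N}$. A stable non-good state can occur only at the last node of a probe for $(s,O)$, and its blocking actions are those of $O$. So this LTS has offers in $\mathcal O$. If all bursts are finite, the states with finite mailboxes form an LTS with finite chains. Now (3) follows from (1) and (2). ∎

It remains to relate probes to the tests of [1].

**Lemma 20.** *Let $p$ be a state of $\mathcal L\in\mathsf{FW}^{\mathsf N}$, and assume AxCmpl. Then $p$ passes $tc(\bar s)$ if and only if it converges along $s$. In that case, it passes $ta(\bar s,E)$ if and only if $R(ta(\varepsilon,E))$ meets $\mathrm{coR}(p')$ for every $p'\in\mathit{WS}(p,s)$.*

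*Proof.* Write $\bar s=\sigma_0\beta_1\sigma_1\cdots\beta_n\sigma_n$ with $\sigma_i\in\mathsf N^*$. Let $K_i$ be the multiset of $\sigma_i$, and put $\hat s=K_0\beta_1K_1\cdots\beta_nK_n$.

*The tests are probes.* Let $z_i=f(\beta_{i+1}\sigma_{i+1}\cdots\beta_n\sigma_n)$, so that $z_n=f(\varepsilon)$. No $z_i$ has a non-blocking transition, since such a transition cannot lead from a non-good state to a good one. Put $M_i=K_0+\dots+K_i$ and $y_0=f(\bar s)$. Then $y_0/M_0=z_0$.

Suppose that $y_i/M_i=z_i$. By (†) and the claim in Lemma 16, the persistent transitions of $y_i$ correspond bijectively to the transitions of $z_i$. For $i<n$, the unique one with a non-good target gives an edge $y_i\xrightarrow{\beta_{i+1},K_{i+1}}y_{i+1}$ with $y_{i+1}/M_{i+1}=z_{i+1}$.

Hence $tc(\bar s)$ is a probe for $(\hat s,\Uparrow)$, and $ta(\bar s,E)$ is a probe for $(\hat s,R(ta(\varepsilon,E)))$. By Lemma 19, it remains to compare runs along $\hat s$ with weak transitions along $s$.

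*From weak transitions to runs.* Treat each input $\bar\eta$ in $s$ as a $\tau$-move that takes $\eta$ from the buffer. A divergence after a prefix of $s$ becomes a divergence on $\hat s$. A state $p'\in\mathit{WS}(p,s)$ yields a run ending in $p'\triangleright\emptyset$.

*From runs to weak transitions.* By Boomerang and backward determinacy, each state $r$ has a unique $\eta$-predecessor $r+\eta$, and $r\xrightarrow{\bar\eta}r+\eta$. By Delay, $r+M$ is well defined for finite $M$, and $r\xrightarrow{\alpha}r'$ implies $r+M\xrightarrow{\alpha}r'+M$. By the forwarder version of Feedback, $r\xrightarrow{\bar\eta}r'$ implies that $r+\eta\xrightarrow{\tau}r'$ or $r+\eta=r'$.

So the map $r\triangleright M\mapsto r+M$ sends runs along $\hat s$ to weak transitions along $s$. It preserves divergence, because a $\tau$-move can be erased only when the finite buffer shrinks. Finally, $r$ accepts every $\bar\eta$ by Boomerang. Thus $r\triangleright M$ refuses $O$ exactly when $M$ is empty, $r$ is stable and $\mathrm{coR}(r)\cap O=\emptyset$. ∎

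## 7 Conclusion

The must-preorder has a single characterisation for all transition systems and all asynchronous tests, whose only parameter is the family of offers. With asynchrony it cannot be turned into a decision procedure, even for finite automata on two channels.

**Related works.** The closest results are those of [1] and [2]. We take from them the semantic model, the use of forwarders, which goes back to Honda and Tokoro [10], and the shape of the probes. Traces taken up to the order of consecutive messages also appear in [2]. Unlike ours, those results are constructive and machine checked. The same framework has since been applied to the timed may-preorder [3].

Offers play the role of the must-sets of [7]. When $\mathsf N=\emptyset$ and all offers are allowed, Theorem 7 is the known description of must testing by failures, divergences and infinite traces; see Roscoe [16] for the model and van Glabbeek [8] for testing. What is new is the asynchronous case for arbitrary programs and mailboxes, together with the replacement of label abstractions by families of offers.

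Undecidability is known for testing through FIFO queues [4], for asynchronous session subtyping [13], and for refinement of open Petri nets [15]. Our buffers are unordered and our programs have no internal storage. Finite-state machines with unordered buffers were studied in [18]. We know of no earlier undecidability result for their must-preorder. Our reduction uses the classical device of letting an automaton guess an error in a computation, as in Ibarra [11].

**Future works.** We do not settle decidability when there is only one channel in total. It would also be useful to know how much of Theorem 7 holds constructively. Finally, Example 8 shows that a countable test language can induce a strictly coarser preorder on infinitely branching programs, and we do not characterise those preorders.

## References

1. G. Bernardi, H. Férée, G. Lopez. A uniform characterisation of the (a)synchronous must-preorder. arXiv:2605.02362, 2026.
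2. G. Bernardi, I. Castellani, P. Laforgue, L. Stefanesco. Constructive characterisations of the must-preorder for asynchrony. *ESOP*, 2025.
3. G. Bernardi, M. Zhang, P. Ribeiro. The may-preorder for timed systems with asynchronous communication. *EXPRESS/SOS*, 2026. arXiv:2612.01330.
4. P. Bhateja, P. Gastin, M. Mukund. A fresh look at testing for asynchronous communication. *ATVA*, 2006.
5. M. Boreale, R. De Nicola, R. Pugliese. Trace and testing equivalence on asynchronous processes. *Inf. Comput.*, 2002.
6. J. H. Conway. FRACTRAN: a simple universal programming language for arithmetic. In *Open Problems in Communication and Computation*, 1987.
7. R. De Nicola, M. Hennessy. Testing equivalences for processes. *TCS*, 1984.
8. R. van Glabbeek. Reward testing equivalences for processes. arXiv:1907.13348, 2019.
9. M. Hennessy, A. Ingólfsdóttir. A theory of communicating processes with value passing. *Inf. Comput.*, 1993.
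10. K. Honda, M. Tokoro. An object calculus for asynchronous communication. *ECOOP*, 1991.
11. O. Ibarra. The unsolvability of the equivalence problem for ε-free NGSM's with unary input (output) alphabet and applications. *SIAM J. Comput.*, 1978.
12. P. Kanellakis, S. Smolka. CCS expressions, finite state processes, and three problems of equivalence. *Inf. Comput.*, 1990.
13. J. Lange, N. Yoshida. On the undecidability of asynchronous session subtyping. *FoSSaCS*, 2017.
14. D. Larchey-Wendling, Y. Forster. Hilbert's tenth problem in Coq (extended version). arXiv:2003.04604.
15. R. Müller, C. Stahl, W. Vogler. Undecidability of accordance for open systems with unbounded message queues. *Inf. Process. Lett.*, 2014.
16. A. W. Roscoe. Unbounded non-determinism in CSP. *J. Logic Comput.*, 1993.
17. P. Selinger. First-order axioms for asynchrony. *CONCUR*, 1997.
18. P. Thati, M. Viswanathan. Verification of asynchronous systems with unbounded and unordered message buffers. *AVIS*, 2004.

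## A Proof of Lemma 14

A FRACTRAN program is a finite list of positive rationals. It defines a partial function $g$ on positive integers: $g(i)=ri$ for the first $r$ in the list such that $ri$ is an integer. Given a program and a starting value $n_0$, it is undecidable whether the orbit $n_0,g(n_0),\dots$ stops [6, 14]. Hence the instances that do not stop are not recursively enumerable.

Multiply every fraction by one prime that occurs in none of them. This does not affect stopping, and it makes the terms of the orbit distinct. So the orbit is now a finite set exactly when it stops. We construct $L$ and $L'$ such that every word of $L'$ is dominated by a word of $L$ exactly when the orbit is infinite.

Let $D$ be a common denominator of the fractions. Whether $g(i)$ is defined depends only on $c=i\bmod D$, and so does the ratio $g(i)/i$, which we call $r_c$. Let $R$ be an integer at least as large as every fraction. Choose a positive integer $S$ such that
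$$d(r)=S\,\frac{r-1}{r+1}$$
is an integer for $r=1$, for $r=R$, and for every $r_c$.

### A.1 Valleys

The alphabet $\Gamma$ has *left* letters $(c,e)$ of slope $-S$ and *right* letters $e$ of slope $S$, where $c\in\mathbb Z/D\mathbb Z$ and $e\in\{0,1\}$. A letter is *marked* if $e=1$. A *valley* is a word
$$u_n\cdots u_1u_0\;v_0v_1\cdots v_m$$
such that:

- each $u_i$ is a left letter with $c=i\bmod D$, and each $v_j$ is a right letter;
- $n\ge n_0$ and $u_{n_0}$ is marked;
- $m$ is a positive multiple of $R$.

Valleys form a regular language.

An *$r$-cut* of a valley is a factorisation $xzy$ into non-empty words such that the slopes of $z$ have average $d(r)$. Since $|d(r)|<S$, the word $z$ has $i\ge1$ left letters and $j\ge1$ right letters. The condition $S(j-i)=d(r)(i+j)$ is equivalent to $j=ri$. So the $r$-cuts are exactly the factorisations with
$$x=u_n\cdots u_i,\qquad y=v_j\cdots v_m,\qquad 1\le i\le n,\qquad j=ri\le m.$$

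A *fault* is a cut of one of the following kinds:

- **(F1)** an $r_c$-cut where $x$ ends with $(c,1)$ and $y$ begins with an unmarked letter;
- **(F2)** a $1$-cut where $x$ ends with an unmarked letter and $y$ begins with a marked one;
- **(F3)** an $R$-cut where $|y|=1$ and $x$ contains a marked letter;
- **(F4)** a $1$-cut where $|x|=1$ and $y$ contains a marked letter.

We claim that a valley without faults exists if and only if the orbit is finite.

Suppose that the orbit is finite. Take $n$ larger than all its elements and $m=Rn$. Mark $u_i$ and $v_i$ exactly when $i$ is in the orbit. This valley has no fault.

Conversely, take a valley without faults. Let $U$ be the set of $i\ge1$ with $u_i$ marked. It is finite and contains $n_0$. Let $i\in U$ with $g(i)$ defined.

1. If $Ri\ge m$, the $R$-cut at $(m/R,m)$ is a fault of kind (F3). So $g(i)\le Ri<m$.
2. The cut at $(i,g(i))$ therefore exists. It is not of kind (F1), so $v_{g(i)}$ is marked.
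3. If $g(i)\ge n$, the $1$-cut at $(n,n)$ is a fault of kind (F4). So $g(i)<n$.
4. The $1$-cut at $(g(i),g(i))$ is not of kind (F2), so $g(i)\in U$.

Thus $U$ contains the orbit, and the claim is proved.

### A.2 Detecting faults by domination

Number the letters of $\Gamma$ by $1,\dots,H$. Encode the letter with number $\ell$ and slope $d$ by the block of five integers whose partial sums are
$$\ell,\quad-\ell,\quad d+\ell,\quad d-\ell,\quad d.$$
Add wildcard letters $*_d$, encoded by the block whose partial sums are
$$H,\quad H,\quad d+H,\quad d+H,\quad d.$$
Encode words block by block.

Let $w$ be a valley, let $x,y\in\Gamma^+$ and let $k\ge1$. We claim that the code of $x\,(*_{d(r)})^k\,y$ dominates the code of $w$ if and only if $w$ has an $r$-cut $xzy$ with $|z|=k$.

Assume domination. The codes have equal length, so their blocks are aligned. Suppose that their partial sums agree at the start of a block of $x$. Let $\ell$ and $\ell'$ be the numbers of the two letters at that position. The first two entries give $\ell\ge\ell'$ and $-\ell\ge-\ell'$. So the letters are equal, and the sums agree at the end of the block. By induction, $x$ is a prefix of $w$.

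The totals also agree. The same argument from the right, using the third and fourth entries, shows that $y$ is a suffix of $w$. Thus $w=xzy$ with $|z|=k$, and the slopes of $z$ sum to $k\,d(r)$.

Conversely, take such a cut. The slopes of $z$ are non-decreasing, so its first $j$ slopes sum to at most $j\,d(r)$. This gives the required inequalities at the block boundaries, with equality at both ends of $z$. The inequalities inside the blocks follow because $H\ge\pm\ell$. This proves the claim.

Each of the finitely many kinds of fault is specified by a ratio $r$ and regular conditions $x\in X$ and $y\in Y$. Let $L$ be the code of the union of the corresponding languages $X\,(*_{d(r)})^+\,Y$. Let $L'$ be the code of the language of valleys. Both are regular and can be computed from the program and $n_0$. Every word of $L'$ is dominated by a word of $L$ exactly when every valley has a fault, that is, exactly when the orbit is infinite.

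Finally, replace every integer $k$ by $2(k+C)$ for a large constant $C$. This makes all letters positive and even. It preserves domination, because only words of equal length are compared. ∎
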